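\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,thmtools,thm-restate,enumerate,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\diam}{diam}

\title{Bounded rainbow circuit-free colorings of regular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erczi, Schwarcz and Yamaguchi conjectured that every $k$-coverable matroid has a coloring without rainbow circuits in which each color is used at most $2k$ times. For binary matroids this is known to fail even with $O(k)$ in place of $2k$. We prove the conjecture up to an absolute constant factor for all regular matroids. The main case is that of co-graphic matroids: we show that the edges of every $3$-edge-connected graph can be partitioned into classes of bounded size so that the graph stays connected whenever at most one edge is deleted from each class.

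The linear bound extends to every minor-closed class whose highly connected members are bounded perturbations of graphic or co-graphic matroids. Consequently, if the structure theorem announced by Geelen, Gerards and Whittle holds for binary matroids, then a minor-closed class of binary matroids admits a linear bound exactly when it is proper.
\end{abstract}

\section{Introduction}

Partition matroids are the easiest matroids to work with, so it is natural to ask how much is lost when a matroid is replaced by one. In a matroid with colored elements, a set is \textbf{rainbow} if its elements have distinct colors. The coloring is \textbf{rainbow circuit-free} if all rainbow sets are independent. Its color classes then define a partition matroid, called a \textbf{reduction} of the original matroid. A matroid is \textbf{$k$-coverable} if its ground set is a union of $k$ independent sets. The reduction is $g$-coverable precisely when the coloring is \textbf{$g$-bounded}, that is, no color is used more than $g$ times.

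B\'erczi, Schwarcz and Yamaguchi \cite{BSY} conjectured that every $k$-coverable matroid has a $2k$-bounded rainbow circuit-free coloring. Such colorings turn covering and list coloring problems for intersections of matroids into edge coloring problems. This paper studies which binary matroids satisfy a bound linear in $k$.

\paragraph{\it Previous work}

The conjecture holds for graphic matroids, paving matroids and gammoids \cite{BSY}; see also Im, Moseley and Pruhs \cite{IMP}, and \cite{AMPZ} for recent algorithmic applications. Abdolazimi, Karlin, Klein and Oveis Gharan \cite{AKKO} and Leichter, Moseley and Pruhs \cite{LMP} disproved it in general. They showed that binary projective geometries admit no bound of the form $O(k)$.

Co-graphic matroids lie between these results. B\'erczi and Schwarcz \cite{BS} proved that a rainbow circuit-free coloring of a rank $r$ binary matroid with $r$ colors has a color class that is a cut. They deduced that rank-preserving reductions of $2$-coverable co-graphic matroids may need arbitrarily large classes. The same conclusion follows for any method that repeatedly removes a monochromatic cut of the matroid. For a $3$-edge-connected graph on $n$ vertices, this method contracts short cycles and gives classes of size $O(\log n)$. To our knowledge, no bound independent of $n$ was known for co-graphic matroids, even for $k=2$.

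\paragraph{\it Our results}

We show that the obstruction found in \cite{BS} disappears once the rank is allowed to drop.

\begin{restatable}{thm}{thmregular}\label{thm:regular}
There is an absolute constant $c$ such that every $k$-coverable regular matroid has a $ck$-bounded rainbow circuit-free coloring.
\end{restatable}

The order of magnitude is optimal, as $k$ parallel elements must receive the same color. Our constant is very large, and we do not decide whether $c=2$ works. Most of the paper is devoted to the following statement about graphs.

\begin{restatable}{thm}{thmgraph}\label{thm:graph}
There is an absolute constant $g$ such that every $3$-edge-connected graph has a $g$-bounded edge coloring without rainbow cuts.
\end{restatable}

The connectivity assumption cannot be lowered, since a cycle has to be colored with a single color. We derive Theorem~\ref{thm:regular} from a more general result, whose terms are defined in Section~\ref{sec:prelim}.

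\begin{restatable}{thm}{thmclass}\label{thm:class}
For every positive integer $t$ there is a constant $c_t$ with the following property. Let $\cM$ be a minor-closed class of matroids in which every vertically $t$-connected member is within distance $t$ of a graphic or co-graphic matroid. Then every $k$-coverable member of $\cM$ has a $c_tk$-bounded rainbow circuit-free coloring.
\end{restatable}

This also covers even-cycle and even-cut matroids. Geelen, Gerards and Whittle \cite{GGW} announced that every proper minor-closed class of binary matroids satisfies the hypothesis. The resulting characterization, Corollary~\ref{cor:binary}, is conditional on their statement. The three theorems above do not depend on it.

Several ideas are borrowed. We pass to a sublinear expander in the manner of Koml\'os and Szemer\'edi \cite{KS}. That sparse cuts have short approximate descriptions when random walks spread quickly is the idea behind the subspace enumeration of Arora, Barak and Steurer \cite{ABS}. We combine it with Maurey's sampling argument, with chaining, and with containers in the spirit of Kleitman and Winston \cite{KW}. The scheme of Section~\ref{sec:consequences} is inspired by work on the secretary problem by Dinitz and Kortsarz \cite{DK} and by Huynh and Nelson \cite{HN}.

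\section{Preliminaries}\label{sec:prelim}

\paragraph{\it General notation}

Graphs may have loops and parallel edges, and $\log$ denotes the base $2$ logarithm. For $G=(V,E)$ and $X\subseteq V$, the set of edges between the \textbf{sides} $X$ and $V-X$ is $\delta(X)$. It is a \textbf{cut} of $G$ if $\emptyset\neq X\neq V$. A graph is \textbf{$g$-robust} if it has a $g$-bounded edge coloring in which every cut contains two edges of the same color.

Put $h(x)=x/(4\log^2(8x))$; this function is increasing for $x\geq1$. An $n$-vertex graph is an \textbf{expander} if $|\delta(X)|\geq h(|X|)$ whenever $1\leq|X|\leq n/2$.

\paragraph{\it Matroids}

We follow Oxley \cite{Oxley}, except that cocircuits are called \textbf{cuts}. The ground set is denoted by $S$ and the rank function by $r$. By a theorem of Edmonds, a matroid is $k$-coverable if and only if $|A|\leq k\cdot r(A)$ for all $A\subseteq S$.

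A matroid $M$ is \textbf{vertically $t$-connected} if there is no partition $S=A\cup B$ into non-spanning sets with $r(A)+r(B)-r(M)<t-1$. If $e$ is an element of a matroid $N$, we call $N\backslash e$ and $N/e$ \textbf{neighbors}. Two matroids are \textbf{within distance $t$} if one is obtained from the other by passing to a neighbor at most $t$ times.

\begin{thm}[Seymour \cite{Seymour}]\label{thm:seymour}
Every internally $4$-connected regular matroid is graphic, co-graphic, or isomorphic to the rank $5$ matroid $R_{10}$.
\end{thm}

\paragraph{\it Transversals and probability}

Haxell \cite{Haxell} proved that if the vertex set of a graph of maximum degree $d$ is partitioned into parts of size at least $2d$, then some stable set meets every part.

We use two standard facts from \cite{AS}. A sum of independent indicator variables with mean $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$. The local lemma states that finitely many events $E$ determined by independent variables can all be avoided if there are $x_E\in(0,1)$ with $\Pr(E)\leq x_E\prod(1-x_{E'})$ for each $E$. Here $E'$ runs over the other events sharing a variable with $E$.

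Let $P$ be the transition matrix of the lazy random walk on a connected cubic graph with $n$ vertices, and let $\Phi(u)$ be the minimum of $|\delta(X)|/(6|X|)$ over $1\leq|X|\leq\min\{u,1/2\}n$. Morris and Peres \cite[Theorem 1]{MP} proved that $P^t(x,y)\leq(1+\varepsilon)/n$ whenever
\[t\geq1+\int_{4/n}^{4/\varepsilon}\frac{4\,du}{u\,\Phi(u)^2}.\]
In a cubic expander $\Phi(u)\geq1/(24\log^2(8un))$. Taking $\varepsilon=n/m$, we get an absolute constant $C_0$ such that
\begin{equation}\label{eq:heat}
P^t(x,y)\leq2/m\qquad\text{if $2\leq m\leq n$ and $t\geq C_0\log^5m$.}
\end{equation}

\section{Rainbow cut-free colorings}

\subsection{Reduction to cubic expanders}

The core of the paper is the following special case.

\begin{prop}\label{prop:core}
There are constants $\gamma$ and $g_0$ such that every $2$-edge-connected cubic expander of girth at least $\gamma$ is $g_0$-robust.
\end{prop}

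\thmgraph*
\begin{proof}[Proof, assuming Proposition~\ref{prop:core}]
We may assume $h(4\gamma)>1$. Put $g=4\max\{\gamma,g_0\}$. It suffices to find, in any $3$-edge-connected graph $G$ with at least two vertices, a $g$-robust subgraph $H$ that contains a cycle. Indeed, we can then color $G/E(H)$ with new colors by induction, and each cut of $G$ either contains a cut of $H$ or is a cut of $G/E(H)$.

Replace the vertices of $G$ by trees to obtain a cubic graph. When these trees are contracted, a $g$-robust subgraph containing a cycle is mapped to another such subgraph. So it is enough to find $H$ in an arbitrary cubic graph. A monochromatic cycle of length less than $4\gamma$ will do, hence we assume that there is no such cycle.

Let $\varphi(x)=3/2-1/(4\log(2x))$. Choose a minimal non-empty vertex set $U$ spanning at least $|U|\varphi(|U|)$ edges, and let $H$ be the subgraph induced by $U$. For $X\subseteq U$ with $1\leq|X|\leq|U|/2$, minimality applied to $X$ and to $U-X$ gives
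\[|\delta_H(X)|>|X|\big(\varphi(2|X|)-\varphi(|X|)\big)\geq h(|X|).\]
Moreover, deleting a non-empty proper subset $X$ of $U$ removes more than $5|X|/4$ edges. Thus $H$ is connected, has minimum degree at least two, and has no path of four vertices of degree two. It has no bridge, as both sides of a bridge would contain a cycle and $h(4\gamma)>1$.

Suppressing the vertices of degree two gives a $2$-edge-connected cubic graph $H'$ of girth at least $\gamma$. It is an expander, since each of its cuts extends to a cut of $H$ of the same size and $h$ is increasing. Color $H'$ by Proposition~\ref{prop:core}, and give each suppressed path the color of its edge. A cut of $H$ either meets one of these paths twice or corresponds to a cut of $H'$. Hence $H$ is $4g_0$-robust.
\end{proof}

For the rest of this section, $G=(V,E)$ is an $n$-vertex graph as in Proposition~\ref{prop:core}. We fix a sufficiently large integer $b$ and put $D=b^{10}$. Then we choose $s_0$ sufficiently large in terms of $b$, and $\gamma$ sufficiently large in terms of $s_0$. The letter $C$ denotes absolute constants that do not depend on $b$.

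The plan is as follows. We first partition $E$ into small trees, and later merge randomly chosen groups of these trees. There are too many cuts to treat them one by one. Instead, we assign a weight $W$ to each potential minimal counterexample, and show that those of weight about $W$ through a given vertex have only $\exp(D^{-47}W)$ approximate descriptions. Each description determines disjoint groups, almost all of which meet the cut twice, and the expected number of these that get merged is at least $D^{-43}W$. The local lemma then finishes the proof.

\subsection{The base coloring}

By Petersen's theorem, $G$ has a perfect matching. Orient the cycles of the complementary $2$-factor, and divide their vertices into paths with between $b$ and $2b$ vertices, called \textbf{blocks}. Orient the matching edges so that at each block the numbers of entering and leaving edges differ by at most one. From now on, only matching edges are said to enter or leave a block.

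The \textbf{zone} of a vertex consists of the vertices within $2b^3$ steps of it along its cycle. Call two tails of matching edges close if their zones intersect, are joined by a matching edge, or are joined by matching edges to a common block. A tail is close to at most $b^8$ others. Divide the cycles into arcs with between $b^9$ and $2b^9$ vertices. Each arc contains at least $2b^8$ tails, so by Haxell's theorem we can choose one tail from each arc such that no two are close. These are the \textbf{breakpoints}.

A matching edge is \textbf{regular} if its head is not in the zone of a breakpoint. By the choice of the breakpoints and the large girth, the matching edge at a breakpoint is regular, and at most one irregular edge leaves each block. So at least $b/3$ regular edges leave each block.

The path from a breakpoint $q$ to the next breakpoint $q'$ is a \textbf{spine}. Together with the matching edges whose tails lie on it and differ from $q'$, it forms a tree called a \textbf{caterpillar}. The caterpillars partition $E$ into sets of size at most $8b^9$; this is the \textbf{base coloring}.

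Suppose that a regular edge enters the block $u$, and let $u^-,u^+$ be the neighbors of $u$ along its cycle. We call $u^-$ and $u^+$ the \textbf{targets} of the edge, and the path formed by $u^-,u,u^+$ its \textbf{window}. The window lies on a single spine, at least $b^3$ steps from both ends.

The \textbf{home} of a vertex is the caterpillar containing its outgoing cycle edge. The home of a block is that of its first vertex, and a caterpillar is its own home. Join two caterpillars if they share a vertex. The \textbf{distance} of two vertices, blocks or caterpillars is the distance of their homes in the resulting graph. We use the following facts without further mention.
\begin{itemize}
\item At most $D^j$ caterpillars, and at most $D^{j+1}$ vertices or blocks, lie within distance $j$ of a given object.
\item Adjacent vertices are within distance $1$. So are two vertices of a block, and a vertex and a caterpillar containing it.
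\item The targets of a regular edge leaving a block $v$ are within distance $2$ of $v$.
\end{itemize}

Given an edge coloring, let $\con(F)$ be $|F|$ minus the number of colors appearing on $F\subseteq E$. This function is superadditive on disjoint sets, and it drops by at most one when an edge is removed. For the base coloring we write $\con_0$.

Let $X\subseteq V$. A block is \textbf{solid} if it lies on one side of $X$. A caterpillar is \textbf{cut} if it contains an edge of $\delta(X)$, and \textbf{overloaded} if it contains at least two. Let $K(X)$ be the set of blocks within distance $2$ of an overloaded caterpillar, so $|K(X)|\leq D^3\con_0(\delta(X))$. A regular edge is \textbf{broken} if its window meets both sides of $X$. A block is \textbf{dense} if at least two broken edges leave it. The set of dense blocks is denoted by $\Delta(X)$.

\begin{lem}\label{lem:local}
Let $X\subseteq V$.
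\begin{enumerate}[(i)]
\item If $v\notin K(X)$ is a block, then at most two edges leaving $v$ belong to $\delta(X)$, and every regular edge leaving $v$ has a solid target on the same side as its head.
\item Suppose that no overloaded caterpillar is within distance $2$ of a vertex $x$. Then there is a set $\cT(x)$ of at most three caterpillars within distance $2$ of $x$ whose union is connected and contains $x$, and one of whose spines contains a solid block on the side of $x$.
\item If $|X|<\gamma/6$, then $|\delta(X)|\leq D^7\con_0(\delta(X))$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The edges leaving $v$ belong to at most two caterpillars, neither of which is overloaded. The window of a regular edge leaving $v$ contains at most one edge of $\delta(X)$, so the head is joined to a whole target without crossing $\delta(X)$.

(ii) The vertex $x$ is joined to an end $q$ of the spine of its home without crossing $\delta(X)$. If the spine starting at $q$ avoids $\delta(X)$, take any block on it. Otherwise the matching edge at $q$ is not in $\delta(X)$, as it belongs to the same caterpillar as that spine. This edge is regular, and one of its targets is suitable, as in (i). Let $\cT(x)$ consist of the homes of $x$, of $q$, and of the chosen block.

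(iii) Let $A$ be the set of blocks contained in $X$, and suppose that more than half of them lie outside $K(X)$. By (i), each of these is left by at least $b/3-2$ edges that enter a cycle neighbor of a member of $A$. So at most $3|A|$ blocks span more than $3|A|$ matching edges. This gives a cycle in $G$ of length at most $6b|A|\leq6|X|<\gamma$, a contradiction. Hence $|A|\leq2|K(X)|$. By (ii), each vertex of $X$ is within distance $2$ of an overloaded caterpillar or of a member of $A$. Thus $|X|\leq3D^6\con_0(\delta(X))$, and the claim follows.
\end{proof}

For $X,X'\subseteq V$, let $Z(X,X')$ be the set of \textbf{flipped} blocks, meaning those contained in $X-X'$ or in $X'-X$. Define a random walk on blocks, with transition matrix $Q$, by choosing a uniformly random regular edge leaving the current block and moving to a uniformly random target of it. We write $Q(v,A)=\sum_{u\in A}Q(v,u)$.

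\begin{lem}\label{lem:walk}
The column sums of $Q$ are at most $6$, and the entries of $Q^i$ are at most $(2/b)^i$ for $i\leq D^{30}$. If $v\in Z(X,X')$ and $v\notin\Delta(X')\cup K(X')\cup K(X)$, then $Q(v,Z(X,X'))\geq1/3$.
\end{lem}
\begin{proof}
Each choice of an edge and a target has probability at most $3/(2b)$, and a block is a target of at most $4b$ edges. After contracting the blocks, a sequence of $i$ choices becomes a non-backtracking walk of length $2i$. By the large girth, different sequences starting at the same block end at different blocks.

For the last claim, all but at most five regular edges leaving $v$ avoid $\delta(X)\cup\delta(X')$ and are not broken for $X'$. By Lemma~\ref{lem:local}(i), each of these has a flipped target.
\end{proof}

\subsection{Critical sets}

A set $X\subseteq V$ with $s=|\delta(X)|$ is \textbf{critical} if $|X|\leq n/2$, the graph $G[X]$ is connected, $s\geq s_0$, $\con_0(\delta(X))\leq s^{0.97}$, and
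\begin{equation}\label{eq:iso}
|\delta(Y)-\delta(X)|\geq D^{-9}|Y|^{0.96}\qquad\text{for all $Y\subseteq V$ with $|Y|\leq s/6$.}
\end{equation}
Note that this notion depends only on the base coloring.

\begin{lem}\label{lem:critical}
Consider a coloring obtained by merging classes of the base coloring. If it has a rainbow cut, then some critical set $X$ satisfies $\con(\delta(X))<|\delta(X)|^{0.97}$.
\end{lem}
\begin{proof}
Among the cuts with $\con(\delta(X))<D^{-7}|\delta(X)|^{0.97}$, choose one of minimum size $s$, and assume $|X|\leq n/2$. As $\con_0\leq\con$, Lemma~\ref{lem:local}(iii) gives $|X|\geq\gamma/6$, so $s\geq s_0$ by expansion. Superadditivity and the minimality of $s$ show that $G[X]$ is connected.

Let $1\leq|Y|\leq s/6$, and put $z=|\delta(Y)|\leq s/2$ and $q=|\delta(Y)-\delta(X)|$. Suppose that $q\leq D^{-8}z^{0.97}$. Then $\delta(X\triangle Y)$ has size $s-z+2q<s$, so by minimality
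\begin{align*}
\con(\delta(X))&\geq\con(\delta(Y))+\con(\delta(X\triangle Y))-2q\\
&\geq D^{-7}\big(z^{0.97}+(s-z)^{0.97}\big)-2q\ \geq\ D^{-7}s^{0.97}.
\end{align*}
The last step uses $s^{0.97}-(s-z)^{0.97}\leq0.97z^{0.97}$, which holds because $s-z\geq z$. This contradiction shows that $q>D^{-8}z^{0.97}$. Since $|Y|\leq n/2$, we have $z\geq h(|Y|)$, and \eqref{eq:iso} follows.
\end{proof}

Suppose that a non-decreasing sequence with $y_0\geq1$ satisfies $y_{i+1}\geq y_i+y_i^{0.96}/(6D^9)$ whenever $y_i\leq s/6$. Then $y_i^{0.04}$ increases by at least $D^{-10}$ in each such step, so
\begin{equation}\label{eq:growth}
y_i\geq\min\{s/6,\ (i/D^{10})^{25}\}.
\end{equation}
By \eqref{eq:iso}, this applies to the sizes of the balls around a vertex in $G[X]$ when $X$ is critical.

For an integer $j\geq7$, let $B_j(X)$ be the set of cut caterpillars having another cut caterpillar at distance between $7$ and $j$. If no member of $B_{2j}(X)$ is within distance $j$ of some object, then the cut caterpillars within distance $j$ of that object are pairwise within distance $6$. In particular,
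\begin{equation}\label{eq:few}
\text{there are at most $D^6$ of them.}
\end{equation}
The \textbf{weight} of $X$ is
\[w(X)=\max\Big\{|\Delta(X)|,\ \max_{j\geq7}D^{-30j}|B_j(X)|\Big\}.\]

\begin{lem}\label{lem:size}
Let $X$ be critical, $s=|\delta(X)|$ and $a\in X$. Then $|X|\leq s\log^3s$ and $w(X)\geq s^{0.99}$. All blocks contained in $X$ and all cut caterpillars are within distance $s^{0.05}$ of $a$.
\end{lem}
\begin{proof}
The bound on $|X|$ follows from $h(|X|)\leq s$. By \eqref{eq:growth}, every ball of radius $\lceil D^{10}s^{0.04}\rceil$ in $G[X]$ has at least $s/6$ vertices. At most $6\log^3s$ such balls can be pairwise disjoint, so the diameter of $G[X]$ is less than $s^{0.05}-1$. This proves the last claim.

Let $j=\lceil\sqrt{\log s}\rceil$. At least $s/2$ caterpillars are cut. For each cut caterpillar outside $B_{4j}(X)$, take the ball of radius $j$ in $G[X]$ around one of its vertices in $X$. By \eqref{eq:growth} these balls have at least $\log^{10}s$ vertices each. No vertex is in more than $D^6$ of them, because the corresponding caterpillars are pairwise within distance $2j+2$, and hence within distance $6$. So there are at most $s/4$ balls. Thus $|B_{4j}(X)|\geq s/4$, and $w(X)\geq D^{-120j}s/4\geq s^{0.99}$.
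\end{proof}

Fix a vertex $a$, an integer $s\geq s_0$, and a power of two $W\geq s^{0.99}$. Let $\cF=\cF(a,s,W)$ be the family of critical sets $X$ with $a\in X$, $|\delta(X)|=s$ and $W/2<w(X)\leq W$. Every critical set belongs to such a family.

For $X\in\cF$, let $K^+(X)$ be the set of blocks within distance $D^{30}$ of $K(X)$. For $j\geq4$, let $\Sigma_j(X)=\Delta(X)\cup K(X)\cup B_{2j}(X)$. Then
\[|K^+(X)|\leq s^{0.98}\qquad\text{and}\qquad|\Sigma_j(X)|\leq D^{61j}W.\]
We put $Z^\circ(X,X')=Z(X,X')-K^+(X)$. For a set $Z$ of blocks, $V(Z)$ denotes their union and $\delta(Z)=\delta(V(Z))$.

The next two lemmas say that flipped blocks come in large clusters with small boundary, except near places that are counted by the weight. In the first of them, the excluded places $\Sigma_j(X')$ depend on $X'$ alone.

\begin{lem}\label{lem:many}
Let $X,X'\in\cF$, let $v\in Z^\circ(X,X')$, and let $j$ be an integer with $b^{0.1}\leq j\leq2s^{0.05}$. If no member of $\Sigma_j(X')$ is within distance $j$ of $v$, then at least $D^{30}j^{10}$ blocks of $Z(X,X')\cup K(X)$ are within distance $j$ of $v$.
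\end{lem}
\begin{proof}
Let $i=\lfloor\min\{j,D^{30}\}/4\rfloor$. During its first $i$ steps, the $Q$-walk from $v$ cannot visit $\Delta(X')\cup K(X')\cup K(X)$. By Lemma~\ref{lem:walk}, it ends in a flipped block with probability at least $3^{-i}$. Hence at least $(b/6)^i\geq2^i$ flipped blocks are within distance $j/2$ of $v$. If $j\leq D^{30}$, then $2^i\geq D^{330}\geq D^{30}j^{10}$ and we are done.

Otherwise let $Y_0$ be the union of these blocks, so $|Y_0|\geq2^{D^{29}}$. For $l<\lfloor j/4\rfloor$, obtain $Y_{l+1}$ from $Y_l$ by adding all vertices joined to $Y_l$ by an edge outside $\delta(X)\cup\delta(X')$. These sets are contained in $X\triangle X'$ and lie within distance $3j/4+1$ of $v$. By \eqref{eq:few}, at most $D^7$ edges of $\delta(X')$ meet them. So while $|Y_l|\leq s/6$, inequality \eqref{eq:iso} gives
\[|Y_{l+1}|-|Y_l|\geq\big(D^{-9}|Y_l|^{0.96}-D^7\big)/3\geq|Y_l|^{0.96}/(6D^9).\]
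By \eqref{eq:growth} and $j>D^{30}$, the last set $Y$ has at least $D^{40}j^{10}$ vertices.

By \eqref{eq:few}, at most $D^9$ vertices of $Y$ are within distance $2$ of a caterpillar cut by $X'$. Let $x$ be any other vertex of $Y$. Either $x$ is within distance $2$ of a block of $K(X)$, or Lemma~\ref{lem:local}(ii) applies to $X$ and $x$. In the latter case no member of $\cT(x)$ is cut by $X'$, so the block provided by that lemma is flipped. As at most $D^3$ vertices are within distance $2$ of any one block, the claim follows.
\end{proof}

\begin{lem}\label{lem:boundary}
Let $X,X'\in\cF$, $Z=Z(X,X')$ and $N\geq\max\{|Z|,W\}$. Then
\begin{enumerate}[(i)]
\item $|\delta(Z)|\leq17|Z|+12bW$,
\item $|\delta(Z)|\leq N/j^{10}+D^{200j}W$ for every integer $j$ with $b^{0.1}\leq j\leq\log s$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The set $\Delta(X)\cup\Delta(X')\cup K(X)\cup K(X')$ has at most $3W$ members. Let $v$ be any other block of $Z$. An edge leaving $v$ enters a block of $Z$ unless it is irregular, belongs to $\delta(X)\cup\delta(X')$, or is broken for $X$ or $X'$. There are at most $1+4+2$ such edges. So at most $7|Z|+6bW$ matching edges leave $V(Z)$. By the choice of the orientation, at most $|Z|$ more than this enter it. Finally, $\delta(Z)$ contains at most $2|Z|$ cycle edges.

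(ii) Consider the blocks of $Z$ incident to an edge of $\delta(Z)$. Each of them is within distance $3$ of a caterpillar cut by $X$ or $X'$, since either that edge lies in $\delta(X)\cup\delta(X')$, or the block at its other end is not solid for one of the two sets. Call such a block plain if it is outside $K^+(X)$ and at distance more than $3j$ from $\Sigma_{3j}(X)\cup\Sigma_{3j}(X')$. The blocks that are not plain contribute at most $D^{200j}W$ edges to $\delta(Z)$.

By \eqref{eq:few}, at most $2D^6$ caterpillars cut by $X$ or $X'$ are within distance $3j$ of a plain block. So at most $2D^{10}$ plain blocks are within distance $2j$ of it, and hence no block is within distance $j$ of more than $2D^{10}$ plain blocks. On the other hand, Lemma~\ref{lem:many} applies to every plain block, and $|Z\cup K(X)|\leq2N$. Thus there are at most $4N/(D^{20}j^{10})$ plain blocks. Each contributes at most $2b+2$ edges.
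\end{proof}

\subsection{Describing critical sets}

We now approximate the members of $\cF$ by halving the number of flipped blocks repeatedly. For the next two lemmas, fix $X'\in\cF$ and a number $\kappa$ with $\sqrt b\leq\kappa\leq s^{0.02}$. Put
\[N=\kappa W,\qquad R=\lceil\kappa D^{32}\rceil,\qquad\rho=R^{-4}.\]
A set $X\in\cF$ is \textbf{near} $X'$ if $|Z(X,X')|\leq N$. A \textbf{sample} is a set $T$ of at most $N/R^3$ vertices such that $T\subseteq V(Z^\circ(X,X'))$ for some $X$ near $X'$.

\begin{lem}\label{lem:samples}
There are at most $\exp(D^{-48}W/\sqrt\kappa)$ samples.
\end{lem}
\begin{proof}
Let $R_i=2^iR$ for $0\leq i\leq l$, where $l$ is the first index with $R_l\geq s^{0.05}$. Put $J_i=\Sigma_{R_i}(X')\cup\{a\}$; these sets do not depend on $X$.

Let $X$ be near $X'$, and write $Z^\circ=Z^\circ(X,X')$. Choose a maximal set $I_i\subseteq Z^\circ$ whose members are at distance more than $R_i$ from $J_i$ and more than $2R_i$ from each other. Lemma~\ref{lem:many} gives $|I_i|\leq N/R_i^{10}$, and Lemma~\ref{lem:size} gives $I_l=\emptyset$. By maximality, $Z^\circ$ lies within distance $2R_i$ of $I_i\cup J_i$. So $I_i$ determines a set of at most $ND^{64R_i}$ vertices that contains $V(Z^\circ)$.

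Specify $I_{l-1},\dots,I_0$ and then $T$, in this order, representing blocks by their first vertices. For $0<y\leq m$, a set of size at most $m$ has at most $(em/y)^y$ subsets of size at most $y$. Hence the natural logarithm of the number of possibilities is at most
\[\sum_{i\geq0}\frac N{R_i^{10}}\ln\big(eR_i^{10}D^{128R_i}\big)+\frac N{R^3}\ln\big(eR^3D^{64R}\big)\leq\frac{CN\ln D}{R^2}\leq\frac N{R^{3/2}}\leq\frac W{D^{48}\sqrt\kappa}.\qedhere\]
\end{proof}

\begin{lem}\label{lem:approx}
One can assign a set $\widehat T\subseteq V$ to each sample $T$ so that for every $X$ near $X'$, some sample satisfies $|\widehat T\triangle V(Z(X,X'))|\leq bN/200$.
\end{lem}
\begin{proof}
Let $t=\lceil C_0\log^5(R^8)\rceil$. As $R^8\leq n$, inequality \eqref{eq:heat} shows that the entries of $P^t$ are at most $2R^{-8}$. Since $R\leq\kappa^{641}$, we have $t\leq C\log^5\kappa\leq\kappa^{1/4}$. Define
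\[f_T=\rho^{-1}P^t\one_T,\qquad\widehat T=\{x\in V:f_T(x)\geq1/2\}.\]

Let $X$ be near $X'$, and put $Z=Z(X,X')$ and $Y=V(Z^\circ(X,X'))$. We claim that $t|\delta(Z)|\leq10^{-4}bN$. If $\log_D\kappa\leq b^{1/7}$, then $t\leq b^{0.8}$, and Lemma~\ref{lem:boundary}(i) gives $t|\delta(Z)|\leq(17t/b+12t/\kappa)bN$, which suffices. Otherwise let $j=\lfloor(\log_D\kappa)/400\rfloor$. Then $b^{0.1}\leq j\leq\log s$ and $t\leq C(j\log D)^5\leq j^6$. Lemma~\ref{lem:boundary}(ii) now gives $t|\delta(Z)|\leq t(j^{-10}+\kappa^{-1/2})N\leq N$, proving the claim.

The set $Y$ differs from $V(Z)$ in at most $2bs^{0.98}$ vertices, while $N\geq s^{0.99}$ and $t\leq C\log^5s$. Therefore
\[\|P^t\one_Y-\one_Y\|_1\leq t\,\|P\one_Y-\one_Y\|_1=t|\delta(Y)|/3\leq10^{-4}bN.\]
Form $T$ by including each vertex of $Y$ independently with probability $\rho$. Then
\[\mathbb E\|f_T-P^t\one_Y\|_2^2\leq\rho^{-1}\sum_{y\in Y}\|P^t\one_{\{y\}}\|_2^2\leq2|Y|R^{-4}.\]
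By Markov's inequality, some outcome has $|T|\leq3\rho|Y|\leq N/R^3$ and $\|f_T-P^t\one_Y\|_2^2\leq6|Y|R^{-4}$. At each vertex of $\widehat T\triangle Y$, one of $|f_T-P^t\one_Y|$ and $|P^t\one_Y-\one_Y|$ is at least $1/4$. Hence
\[|\widehat T\triangle V(Z)|\leq96|Y|R^{-4}+4\cdot10^{-4}bN+2bs^{0.98}\leq bN/200.\qedhere\]
\end{proof}

\begin{lem}\label{lem:net}
There is a family $\cN\subseteq\cF$ of size at most $\exp(D^{-48}W)$ such that every $X\in\cF$ satisfies $|Z(X,X')|\leq\sqrt b\,W$ for some $X'\in\cN$.
\end{lem}
\begin{proof}
Assume $\cF\neq\emptyset$ and put $\kappa_i=2^i\sqrt b$. We construct families $\cN_i\subseteq\cF$ such that each $X\in\cF$ satisfies $|Z(X,X')|\leq\kappa_iW$ for some $X'\in\cN_i$. Let $l\geq0$ be the first index with $\kappa_lW\geq2s\log^3s$. Then $\kappa_l\leq s^{0.02}$, and by Lemma~\ref{lem:size} any single member of $\cF$ serves as $\cN_l$.

Given $\cN_i$ with $i\geq1$, use the above notation with $\kappa=\kappa_i$. For each $X'\in\cN_i$ and each sample $T$, put into $\cN_{i-1}$ one set $X''$ near $X'$ for which $T$ satisfies the conclusion of Lemma~\ref{lem:approx}, if there is such a set. Then every $X\in\cF$ shares a pair $(X',T)$ with some $X''\in\cN_{i-1}$, and so
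\[|Z(X,X')\triangle Z(X'',X')|\leq N/100.\]

Let $Z=Z(X,X'')$. The blocks of $Z$ that are solid for $X'$ belong to this symmetric difference. Let $Z_1$ consist of the other blocks of $Z$. At least $b|Z_1|/3$ edges enter blocks of $Z_1$, and each of them is irregular or broken for $X'$. At most $2|Z|+2bW$ of them have their tail in $V(Z)$, and the rest belong to $\delta(Z)$. Lemma~\ref{lem:boundary}(i) gives $b|Z_1|/3\leq19|Z|+14bW$. Thus
\[|Z|\leq N/100+57|Z|/b+42W,\]
which implies $|Z|\leq N/2=\kappa_{i-1}W$, as required.

By Lemma~\ref{lem:samples}, $\ln|\cN_0|\leq D^{-48}W\sum_{i\geq1}\kappa_i^{-1/2}\leq D^{-48}W$. Take $\cN=\cN_0$.
\end{proof}

We cannot afford to determine the remaining flipped blocks exactly, but we can cover almost all of them by a small set.

\begin{lem}\label{lem:container}
There is a collection of at most $\exp(D^{-47}W)$ pairs $(X',U)$, where $X'\in\cF$ and $U$ is a set of at most $C\sqrt b\,W$ blocks, such that every $X\in\cF$ satisfies $|Z(X,X')-U|\leq D^{-60}W$ for one of the pairs.
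\end{lem}
\begin{proof}
Take $\kappa=\sqrt b$, so that $N=\sqrt b\,W$ and $\rho\geq D^{-132}$. Put $t=2000$, $\tau=3^{-t}/4$ and $\overline Q=\sum_{i=0}^tQ^i$. Let $X'\in\cN$, and let $T$ be a set of at most $3\rho N$ blocks whose first vertices form a sample. Define
\[U=\{v:\overline Q(v,\Delta(X')\cup K(X'))\geq\tau\}\cup\{v:Q^t(v,T)\geq\rho\tau/2\}.\]
The column sums of $Q$ are at most $6$, so $|U|\leq CN$. Lemmas~\ref{lem:samples} and~\ref{lem:net} bound the number of pairs.

Given $X$, choose $X'\in\cN$ with $|Z(X,X')|\leq N$, and write $Z=Z(X,X')$ and $Z^\circ=Z^\circ(X,X')$. Form $T$ by including each block of $Z^\circ$ independently with probability $\rho$. By Lemma~\ref{lem:walk}, the entries of $Q^t$ are at most $CD^{-200}$. So if $Q^t(v,Z^\circ)\geq\tau$, then Chebyshev's inequality gives
\[\Pr\big(Q^t(v,T)<\rho\tau/2\big)\leq CD^{-200}/(\rho\tau)\leq CD^{-68}.\]
By Markov's inequality we can fix $T$ such that $|T|\leq3\rho N$ and at most $CD^{-68}N$ blocks $v\in Z-U$ have $Q^t(v,Z^\circ)\geq\tau$.

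Let $v\in Z-U$. By Lemma~\ref{lem:walk}, with probability at least $3^{-t}$ the walk from $v$ either visits $\Delta(X')\cup K(X')\cup K^+(X)$ by time $t$, or is in $Z^\circ$ at time $t$. Hence
\[4\tau\leq\overline Q(v,\Delta(X')\cup K(X'))+\overline Q(v,K^+(X))+Q^t(v,Z^\circ).\]
The first term is less than $\tau$, and the second is at least $\tau$ for at most $Cs^{0.98}$ blocks. Therefore $|Z-U|\leq Cs^{0.98}+CD^{-68}N\leq D^{-60}W$.
\end{proof}

\subsection{Merging color classes}

A \textbf{group} is a set $\Lambda$ of at least $2$ and at most $14$ caterpillars. Put $p_\Lambda=D^{-14\diam\Lambda}$, where $\diam\Lambda$ is the largest distance between two members of $\Lambda$. For every caterpillar $\sigma$,
\begin{equation}\label{eq:sum}
\sum_{\Lambda\ni\sigma}p_\Lambda\leq\sum_{j\geq1}D^{13j}D^{-14j}\leq2/D.
\end{equation}

\begin{lem}\label{lem:groups}
For each pair $(X',U)$ of Lemma~\ref{lem:container}, there is a family $\cL$ of pairwise disjoint groups with the following properties.
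\begin{enumerate}[(i)]
\item All caterpillars in these groups are within distance $2s^{0.05}$ of $a$.
\item $\sum_{\Lambda\in\cL}p_\Lambda\geq D^{-43}W$.
\item For each $X\in\cF$, all but at most $|Z(X,X')-U|$ groups of $\cL$ contain two edges of $\delta(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
A \textbf{test} is a set of caterpillars with connected union, together with two designated blocks outside $U$ on their spines, one contained in $X'$ and the other in $V-X'$. If neither designated block is flipped, then the first meets $X$ and the second meets $V-X$, so the test contains an edge of $\delta(X)$. A block lies on at most one spine. Hence (iii) holds if each group is the union of two disjoint tests.

Below, the words cut, overloaded and broken refer to $X'$. All caterpillars used will be within distance $3$ of a cut one, so (i) will follow from Lemma~\ref{lem:size}. As $w(X')>W/2$, there are two cases.

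\emph{Case 1: $|B_j(X')|>D^{30j}W/2$ for some $j\geq7$.} Discard the members of $B_j(X')$ that are within distance $j+3$ of an overloaded caterpillar or of a block of $U$. At most $D^{j+4}W$ are discarded, so at least $D^{30j}W/4$ remain.

Let $\sigma$ be a remaining member, and choose a cut caterpillar $\sigma'$ at distance between $7$ and $j$ from it. If $xy$ is the edge of $\delta(X')$ in $\sigma$, then by Lemma~\ref{lem:local}(ii) the set $\{\sigma\}\cup\cT(x)\cup\cT(y)$ gives a test. It has at most seven members, all within distance $3$ of $\sigma$. We obtain a test around $\sigma'$ in the same way. The two tests are disjoint and form a group $\Lambda_\sigma$ of diameter at most $j+6$.

Two such groups can meet only if their indices are within distance $2j+6$. So we can greedily select at least $D^{28j-6}W/4$ disjoint ones. The sum of their values $p_\Lambda$ is at least $D^{14j-90}W/4\geq W$.

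\emph{Case 2: $|\Delta(X')|>W/2$.} For each dense block, choose two broken edges leaving it, and assign to the block the two caterpillars whose spines contain their windows. These are distinct by the large girth, and they are within distance $3$ of each other. Any caterpillar is assigned to at most $D$ blocks. One that is not overloaded is assigned to at most $6b$ blocks, because its only edge in $\delta(X')$ lies in at most three distinct windows.

Discard a dense block if one of its two caterpillars is overloaded, or has at least $b^2/3$ blocks of $U$ on its spine. At most $Ds^{0.97}+18|U|/b\leq W/4$ dense blocks are discarded.

Consider a caterpillar assigned to a remaining block. Its edge in $\delta(X')$ divides the spine into two paths on opposite sides of $X'$. Each path has at least $b^3$ vertices, so it contains at least $b^2/3$ blocks, one of which is outside $U$. Thus the caterpillar by itself gives a test. We can greedily select at least $W/(48b)$ disjoint pairs, each with $p_\Lambda\geq D^{-42}$, and (ii) follows.
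\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Select each group $\Lambda$ independently with probability $p_\Lambda$. We consider two kinds of events.
\begin{itemize}
\item For distinct intersecting groups $\Lambda,\Lambda'$, the event $E$ that both are selected. Put $x_E=2p_\Lambda p_{\Lambda'}$.
\item For each triple $(a,s,W)$ and each family $\cL$ given by Lemma~\ref{lem:groups}, the event $E$ that fewer than $\mu/2$ groups of $\cL$ are selected, where $\mu=\sum_{\Lambda\in\cL}p_\Lambda$. Put $x_E=e^{-\mu/16}$.
\end{itemize}

Fix a group $\Lambda$. By \eqref{eq:sum}, the events of the first kind that involve $\Lambda$ have $\sum x_E\leq56p_\Lambda/D$. If $\Lambda$ occurs in an event of the second kind with parameters $(a,s,W)$, then $a$ is one of at most $D^{2s^{0.05}+1}$ vertices, and $p_\Lambda\geq D^{-56s^{0.05}}$. So these events have
\[\sum x_E\leq p_\Lambda\sum_{s\geq s_0}\ \sum_{W\geq s^{0.99}}D^{58s^{0.05}+1}\exp\big(D^{-47}W-D^{-43}W/16\big)\leq p_\Lambda/200,\]
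since $s_0$ is large. In total, the events involving $\Lambda$ have $\sum x_E\leq p_\Lambda/100$.

It follows that the product in the local lemma is at least $e^{-1/25}\geq1/2$ for an event of the first kind. For an event of the second kind, the product is at least $e^{-\mu/50}$ and the probability is at most $e^{-\mu/8}$. The condition of the local lemma therefore holds, and we can avoid all the events.

The selected groups are now pairwise disjoint. Merging the caterpillars within each of them gives a $14D$-bounded coloring. Suppose that it has a rainbow cut. By Lemma~\ref{lem:critical}, some $X$ in some family $\cF(a,s,W)$ has $\con(\delta(X))<s^{0.97}$. Take a pair $(X',U)$ for $X$ from Lemma~\ref{lem:container}, and its family $\cL$. At least $D^{-43}W/2$ groups of $\cL$ are color classes, and all but at most $D^{-60}W$ of them contain two edges of $\delta(X)$. Hence
\[\con(\delta(X))\geq D^{-44}W\geq D^{-44}s^{0.99}>s^{0.97},\]
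a contradiction.
\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{Graphic and co-graphic matroids}

In this section matroids may have loops, and $k$ is a positive integer. Call $M$ \textbf{$k$-light} if $r(M)\geq1$ and $|S|\leq k\cdot r(M)$. A \textbf{$g$-good contraction} of $M$ is a matroid $M/F$ with $F\neq S$ that has a $g$-bounded rainbow circuit-free coloring. For example, a cut of size at most $g$ gives one: contract its complement and use a single color. A class of matroids is \textbf{$c$-good} if, for every $k$, each $k$-light member has a $ck$-good contraction.

\begin{lem}\label{lem:light}
\begin{enumerate}[(i)]
\item In a minor-closed $c$-good class, every $k$-coverable member has a $ck$-bounded rainbow circuit-free coloring.
\item Every $k$-light matroid has a non-empty $k$-coverable contraction.
\end{enumerate}
\end{lem}
\begin{proof}
(i) A non-empty $k$-coverable matroid $M$ is $k$-light. Color a $ck$-good contraction $M/F$, and color $M|F$ with new colors by induction. A rainbow set is the union of an independent set of $M|F$ and an independent set of $M/F$, so it is independent in $M$.

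(ii) Take a $k$-light contraction with the fewest elements. If it had a set $A$ with $|A|>k\cdot r(A)$, then contracting $A$ would give a smaller one.
\end{proof}

\begin{lem}\label{lem:basic}
The class of matroids that are graphic or co-graphic is $c$-good for some constant $c$.
\end{lem}
\begin{proof}
If the graphic matroid of a graph is $k$-light, then some vertex is incident to at least one and at most $2k$ non-loop edges. So the matroid has a cut of size at most $2k$.

In the co-graphic case, Lemma~\ref{lem:light}(ii) lets us assume that the matroid is $k$-coverable. Its parallel classes then have size at most $k$, and its simplification is the co-graphic matroid of a graph whose components are $3$-edge-connected. Color this graph by Theorem~\ref{thm:graph}, and give each parallel class the color of its representative. The result is $gk$-bounded and rainbow circuit-free.
\end{proof}

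\subsection{Perturbations and connectivity}

\begin{lem}\label{lem:perturb}
If $\cM$ is minor-closed and $c$-good, then the class $\cM^+$ of neighbors of its members is minor-closed and $\max\{2c,8\}$-good.
\end{lem}
\begin{proof}
Deleting or contracting the same set in two neighbors gives neighbors, so $\cM^+$ is minor-closed. Let $M\in\cM^+$ be $k$-light. By Lemma~\ref{lem:light}(ii) we may assume that $M$ is $k$-coverable. We may also assume that $r=r(M)\geq4$, since otherwise $M$ has a cut of size at most $3k$. Let $M'\in\cM$ be a neighbor of $M$.

Suppose first that $M=N\backslash e$ and $M'=N/e$. Then $M'$ has rank at least $r-1$, so it is $2k$-light and has a $2ck$-good contraction $M'/F$. Independent sets of $M'/F$ are independent in $M/F$, so the same coloring works for $M/F$.

Now suppose that $M=N/e$ and $M'=N\backslash e$. If some $A\subseteq S$ with $|A|\leq r/2$ spans $e$ in $N$, then $M/A=M'/A$ is a $2k$-light member of $\cM$, and we are done.

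Assume that there is no such set. The matroid $M'$ is $k$-coverable, so it has a $ck$-bounded rainbow circuit-free coloring by Lemma~\ref{lem:light}(i). As long as two classes have size less than $4k$, merge them. We end with a $\max\{c,8\}k$-bounded coloring that uses at most $r/4+1\leq r/2$ colors. Every rainbow set is independent in $M'$ and too small to span $e$ in $N$. Hence it is independent in $M$.
\end{proof}

\begin{lem}\label{lem:connect}
Every $k$-light matroid has a cut of size at most $34t^2k$, or a $2k$-light vertically $t$-connected contraction.
\end{lem}
\begin{proof}
Let $f(x)=k(x+\sqrt x)$. Among the contractions of positive rank $r$ with at most $f(r)$ elements, choose $N$ with the fewest elements. It is $2k$-light. Suppose that its ground set has a partition into non-spanning sets $A,B$ with $\lambda=r_N(A)+r_N(B)-r<t-1$.

Let $x$ and $y$ be the ranks of $N/B$ and $N/A$, respectively, and assume $x\leq y$. Then $x\geq1$ and $x+y+\lambda=r$. By minimality, $|A|>f(x)$ and $|B|>f(y)$, so $f(x)+f(y)<f(r)\leq f(x+y)+2k\lambda$. This gives
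\[\sqrt x/2\leq\sqrt x+\sqrt y-\sqrt{x+y}<2\lambda.\]
Therefore $|A|<f(r)-f(y)\leq2k(x+\lambda)\leq34t^2k$. As $B$ is non-spanning, $A$ contains a cut of $N$, which is also a cut of the original matroid.
\end{proof}

\thmclass*
\begin{proof}
By Lemma~\ref{lem:basic} and $t$ applications of Lemma~\ref{lem:perturb}, the matroids within distance $t$ of a graphic or co-graphic matroid form a $c$-good class, where $c$ depends only on $t$. By Lemma~\ref{lem:connect}, the class $\cM$ is $\max\{34t^2,2c\}$-good. Now apply Lemma~\ref{lem:light}(i).
\end{proof}

\subsection{Regular and binary matroids}

\thmregular*
\begin{proof}
We verify the hypothesis of Theorem~\ref{thm:class} with $t=5$. Let $M$ be regular and vertically $5$-connected. In a simple binary matroid any two elements have rank $2$, and any four have rank at least $3$. So in the simplification of $M$, a $1$-separation, a $2$-separation, or a $3$-separation with at least four elements on each side would have two non-spanning sides. Hence the simplification is internally $4$-connected.

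By Theorem~\ref{thm:seymour}, $M$ is graphic, is co-graphic, or has rank $5$. In the last case, five truncations turn $M$ into a matroid of rank zero, which is graphic. Each truncation is a passage to a neighbor.
\end{proof}

Geelen, Gerards and Whittle \cite[Theorem 3.1]{GGW} announced without proof a structure theorem whose binary case is the following.
\begin{quote}
(H) For every proper minor-closed class of binary matroids there is a $t$ such that each vertically $t$-connected member is within distance $t$ of a graphic or co-graphic matroid.
\end{quote}
Their formulation uses perturbations of representing matrices by matrices of bounded rank, which is equivalent for binary matroids up to the value of $t$ when the intermediate matroids are taken to be binary \cite[Lemma 2.1]{GGW}. We do not prove (H) and treat it as a hypothesis. Grace and van Zwam \cite{GvZ} showed that the corresponding statement for dyadic matroids is false.

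\begin{cor}\label{cor:binary}
Assume (H), and let $\cM$ be a minor-closed class of binary matroids. Then there is a constant $c$ such that, for every $k$, each $k$-coverable member of $\cM$ has a $ck$-bounded rainbow circuit-free coloring if and only if $\cM$ is not the class of all binary matroids.
\end{cor}
\begin{proof}
For a proper class, apply Theorem~\ref{thm:class}. For the class of all binary matroids no such constant exists, by \cite{AKKO,LMP}.
\end{proof}

\end{document}
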